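# Pivotal and rate-optimal inference in functional linear regression without smoothness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the squared $L^2$-norm $d_0$ of the slope in scalar-on-function linear regression for time series, and the relevant hypotheses $d_0\le\Delta$ versus $d_0>\Delta$. We construct a test whose asymptotic level is controlled uniformly over the entire null hypothesis and over all designs. It needs no smoothness of the slope and no estimate of a long-run variance, and it is consistent against every square-integrable alternative. Under polynomial decay of the covariance eigenvalues it attains the optimal adaptive separation rate at every smoothness, and its level is exact in the whole range where this rate is $n^{-1/2}$. Matching lower bounds show that the $\log\log n$ factor in the remaining range is unavoidable. We also prove a self-normalized pivotal limit for every square-integrable slope, including zero, at the minimax rate.

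## 1 Introduction

The functional linear model
$$Y_i=\int_0^1X_i(s)\beta_0(s)\,ds+\varepsilon_i,\qquad i\in\mathbb Z,\tag{1.1}$$
relates a scalar response to a random curve. Its slope is usually estimated by principal components (Hall and Horowitz, 2007) or by penalized least squares in a reproducing kernel Hilbert space (Yuan and Cai, 2010; Shang and Cheng, 2015). To decide whether the effect of the curve is large enough to matter, one fixes $\Delta>0$ and tests
$$H_0:\ d_0:=\int_0^1\beta_0^2(s)\,ds\le\Delta\qquad\text{versus}\qquad H_1:\ d_0>\Delta.\tag{1.2}$$

Dette and Tang (2022) treat (1.2) for time series by the self-normalization of Dette, Kokot and Volgushev (2020). Their main result gives a pivotal limit for a plug-in statistic, and limiting rejection probabilities $0$, $\alpha$ and $1$ for $d_0<\Delta$, $d_0=\Delta$ and $d_0>\Delta$. It is pointwise in $\beta_0$. It requires a very smooth slope, a simultaneous diagonalization of covariance and penalty, and a positive asymptotic variance (see Remark 2.1).

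The null hypothesis in (1.2) says nothing about smoothness. The purpose of this paper is to test it as it stands, and to do so optimally. To describe the rates, let the covariance operator $C$ of $X_0$ have eigenvalues of order $k^{-\gamma}$, let $\beta_0$ lie in the range of $C^r$, and put
$$r^*=\frac12+\frac1{4\gamma},\qquad \kappa_r=\frac{4\gamma r}{4\gamma r+2\gamma+1}.$$
The minimax rate and the adaptive rate turn out to be
$$\rho_n(r)=n^{-\min(\kappa_r,1/2)},\qquad 
\bar\rho_n(r)=\begin{cases}\big(\sqrt{\log\log n}/n\big)^{\kappa_r},&0<r<r^*,\\ n^{-1/2},&r\ge r^*.\end{cases}\tag{1.3}$$

Section 2.1 defines the estimator. Section 2.2 shows that the pivotal limit of Dette and Tang is available for every $\beta_0\in L^2$, at the rate $\rho_n(r)$ for every $r>0$. Section 2.3 contains the main result: a single test that is valid for all slopes and all designs, and that detects $d_0-\Delta$ of order $\bar\rho_n(r)$ without knowing $r$ or $\gamma$. Section 3 shows that neither rate can be improved. Proofs are in Appendices A and B.

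Besides Dette and Tang, the closest work is Kutta, Dierickx and Dette (2022). They obtain root-$n$ pivotal inference from a spectral cut-off estimator, for sufficiently smooth slopes and under eigengap conditions. They allow functional responses and weakly exogenous errors, which we do not. In Gaussian sequence models, the rate $\rho_n(r)$ is known for estimating quadratic functionals (Butucea and Meziani, 2011; Kroll, 2019). Factors $\log\log n$ are known for adaptive tests of a point null (Spokoiny, 1996; Ingster, Sapatinas and Suslina, 2012; Marteau and Mathé, 2014), also in model (1.1) with independent data (Hilgert, Mas and Verzelen, 2013). Balls as null hypotheses for Gaussian means are studied by Blanchard, Carpentier and Gutzeit (2018) and Kania et al. (2025). That one-sided inference can dispense with smoothness goes back to Donoho (1988).

Our construction combines several known devices: products of split-sample estimators (Bickel and Ritov, 1988), Richardson extrapolation of ridge estimators (see Bach, 2021), the typical values of Hartigan (1969), and the median-of-means idea (Nemirovsky and Yudin, 1983).

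## 2 Scalar-on-function linear regression

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2([0,1])$. For operators, $\|\cdot\|$ is the operator norm, $\|\cdot\|_{\rm HS}$ the Hilbert–Schmidt norm and $\preceq$ the order of quadratic forms. The $\ell^p$-norm of a vector is $|\cdot|_p$, and $c$ is a generic positive constant. The operator $C=\mathrm E(X_0\otimes X_0)$ has eigenvalues $\mu_1\ge\mu_2\ge\cdots$ and eigenfunctions $e_k$. Put
$$\mathcal N(\lambda)=\operatorname{tr}\{C(C+\lambda)^{-1}\},\qquad v_\lambda=\langle\beta_0,(C+\lambda)^{-1}\beta_0\rangle,\qquad b_\lambda=\|\lambda(C+\lambda)^{-1}\beta_0\|^2,$$
and let $\mathcal B(r,R)=\{C^rh:\|h\|\le R\}$ and $M_n=\max_{1\le i\le n}\|X_i\|^2$.

### 2.1 The regularized estimator

For a block $I\subset\{1,\dots,n\}$ of consecutive indices, let $\hat C_I=|I|^{-1}\sum_{i\in I}X_i\otimes X_i$ and
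$$\hat\beta_{I,\lambda}=\arg\min_{\beta\in L^2}\Big\{\frac1{|I|}\sum_{i\in I}(Y_i-\langle X_i,\beta\rangle)^2+\lambda\|\beta\|^2\Big\},\qquad \tilde\beta_{I,\lambda}=2\hat\beta_{I,\lambda}-\hat\beta_{I,2\lambda}.$$
Given the regressors, $\tilde\beta_{I,\lambda}$ has mean $P_I\beta_0$, where
$$P_I=\mathrm{id}-R_I,\qquad R_I=2\lambda^2(\hat C_I+\lambda)^{-1}(\hat C_I+2\lambda)^{-1}.$$
Both operators lie between $0$ and $\mathrm{id}$. Hence $\langle P_I\beta_0,P_{I'}\beta_0\rangle\le d_0$ for any two blocks, whatever the slope and the design. This inequality is our reason for using the $L^2$-penalty rather than a roughness penalty.

Fix $Q\ge2$. Let $I_1,\dots,I_{2Q}$ be consecutive blocks of length $m=\lfloor n/(2Q)\rfloor$, and define
$$Z_q(\lambda)=\langle\tilde\beta_{I_{2q-1},\lambda},\tilde\beta_{I_{2q},\lambda}\rangle,\qquad q=1,\dots,Q.$$

### 2.2 Self-normalization

Let $U_i=G(\eta_i,\eta_{i-1},\dots)$ with i.i.d. $\eta_i$ and $\mathrm E\|U_0\|^2<\infty$. Define $U_{i,\ell}$ by replacing $\eta_{i-\ell},\eta_{i-\ell-1},\dots$ with independent copies, drawn afresh for each $(i,\ell)$. The sequence is *$L^2$-$m$-approximable* (Hörmann and Kokoszka, 2010) if $\delta_\ell=(\mathrm E\|U_0-U_{0,\ell}\|^2)^{1/2}$ is summable. Since $\delta_\ell^2=2\mathrm E\|U_0-\mathrm E(U_0\mid\eta_0,\dots,\eta_{1-\ell})\|^2$ is non-increasing, it follows that $\ell\delta_\ell\to0$.

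**Assumption 1.** The errors are centred, $L^2$-$m$-approximable and independent of the regressors. Their spectral density is everywhere positive.

**Assumption 2.** The regressors are centred and $L^2$-$m$-approximable, $C$ is injective, and $\|X_0\|$ has moments of all orders. Moreover, $\mathrm E\langle X_0,h\rangle^4\le c_0\langle h,Ch\rangle^2$ for all $h\in L^2$.

**Assumption 3.** $\mu_k\asymp k^{-\gamma}$ for some $\gamma>1$.

Apart from the positivity of the spectral density, which is our non-degeneracy condition, Assumptions 1 and 2 follow from those of Dette and Tang.

Let $\omega$ be a probability measure on $\{1/Q,2/Q,\dots,1\}$ with $\omega(\{1\})<1$. For $\nu$ in this set put $\hat{\mathbb T}_n(\nu)=(\nu Q)^{-1}\sum_{q\le\nu Q}Z_q(\lambda)$, and let
$$\hat{\mathbb T}_n=\hat{\mathbb T}_n(1),\qquad \hat{\mathbb V}_n=\Big[\int\nu^4\{\hat{\mathbb T}_n(\nu)-\hat{\mathbb T}_n\}^2\,\omega(d\nu)\Big]^{1/2}.$$

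**Theorem 2.1 (Pivotal limit).** *Let Assumptions 1–3 hold; $\beta_0$ may depend on $n$. Suppose that $\lambda\to0$ and $\varrho_n:=\mathcal N(\lambda)^{1/2}/(n\lambda)\to0$. Put $\bar\sigma_n=\varrho_n+(v_\lambda/n)^{1/2}$, and suppose that*
$$\text{(a)}\ \ \lambda v_\lambda=o(\varrho_n),\qquad\text{or}\qquad\text{(b)}\ \ v_\lambda=O(1)\ \text{ and }\ b_\lambda=o(\bar\sigma_n).$$
*Then there is $\sigma_n\asymp\bar\sigma_n$ such that $\{(Z_q(\lambda)-d_0)/\sigma_n\}_{q\le Q}$ converges to a standard normal vector. Consequently, with a standard Brownian motion $\mathbb B$,*
$$\frac{\hat{\mathbb T}_n-d_0}{\hat{\mathbb V}_n}\ \xrightarrow{\ d\ }\ \mathbb W=\frac{\mathbb B(1)}{\{\int|\nu\mathbb B(\nu)-\nu^2\mathbb B(1)|^2\,\omega(d\nu)\}^{1/2}}.$$
*Such a sequence $\lambda$ exists for every fixed $\beta_0\in L^2$. If $\beta_0\in\mathcal B(r,R)$ is fixed and $0<r\le r^*$, one can take $\lambda=\lambda_r:=n^{-2\gamma/(4\gamma r+2\gamma+1)}$, and then $\sigma_n\asymp\rho_n(r)$.*

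Thus $\hat{\mathbb T}_n\pm\mathcal Q_{1-\alpha/2}(\mathbb W)\hat{\mathbb V}_n$, where $\mathcal Q$ denotes the quantile, is an asymptotically exact confidence interval, also at $\beta_0=0$. Its coverage is uniform over $\mathcal B(r,R)$ if $\lambda=o(\lambda_r)$ and $\varrho_n\to0$.

**Remark 2.1.** We compare with the arXiv version of Dette and Tang, in its notation. Its pivotal limit and its boundary statement assume that
$$\sigma_d^2=\lim_{\lambda\downarrow0}\lambda^{(2a+1)/D}\sum_{\ell\in\mathbb Z}\operatorname{cov}\{\varepsilon_0\langle\tau_\lambda(X_0),\beta_0\rangle,\ \varepsilon_\ell\langle\tau_\lambda(X_\ell),\beta_0\rangle\}$$
is positive. Here $\tau_\lambda(x)=\sum_k\langle x,\varphi_k\rangle\varphi_k/(1+\lambda\rho_k)$, the scores $\langle X_0,\varphi_k\rangle$ are orthonormal, $\|\varphi_k\|_\infty\le ck^a$, $\rho_k\asymp k^{2D}$ and $D>a+1/2$. The errors are independent of the regressors and have summable autocovariances. By the Cauchy–Schwarz inequality the sum over $\ell$ is therefore at most
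$$c\,\mathrm E\langle\tau_\lambda(X_0),\beta_0\rangle^2\le c\sum_k\frac{k^{2a}}{(1+\lambda k^{2D})^2}=O(\lambda^{-(2a+1)/(2D)}).$$
So $\sigma_d^2=0$ always, and a different normalization is needed.

When covariance and penalty share their eigenfunctions, their smoothness assumption forces $r>1/2+1/\gamma$, whereas Theorem 2.1 covers all $r>0$. In general our Assumption 3 and their diagonalization assumption are not nested.

### 2.3 A test that is valid for every slope

Theorem 2.1 needs a choice of $\lambda$ that suits $\beta_0$. For the one-sided problem (1.2) this can be avoided. We construct two lower confidence bounds for $d_0$. The first uses the whole level $\alpha$ and handles the root-$n$ range. The second fails with vanishing probability and handles rough slopes.

Let $\alpha=k2^{-Q}$ with an integer $1\le k<2^Q$. Other levels are obtained by randomizing between neighbouring values of $k$. For $z\in\mathbb R^Q$, let $H(z)$ be the $k$-th smallest of the $2^Q-1$ averages of $z$ over nonempty sets of coordinates. Let $\hat\lambda$ be the smallest $\lambda\ge\max\{M_n/n,\ n^{-1/2}\log^2n\}$ such that
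$$\sum_{j=1}^{2Q}\operatorname{tr}\{\hat C_{I_j}(\hat C_{I_j}+\lambda)^{-1}\}\le n\lambda^2.$$
The first bound is
$$\hat L_n^{(1)}=H\big(Z_1(\hat\lambda),\dots,Z_Q(\hat\lambda)\big)-\frac{\log n}{n\hat\lambda}.$$

For the second bound, split the same sample differently. Let $J=\lceil30\log\log n\rceil$ and $K_0=\{1,\dots,\lfloor n/2\rfloor\}$. Let $K_1,\dots,K_J$ be the subsequent blocks of length $m'=\lfloor n/(2J)\rfloor$. Let $\Lambda$ be the set of powers of two in $[(1+M_n)n^{-1}\log^2n,\,1]$. For $\lambda\in\Lambda$ put $\theta=\min\{1,(\lambda\sqrt n)^{-1}\}$ and
$$\check\beta_\lambda=\theta\hat\beta_{K_0,\lambda}+(1-\theta)\tilde\beta_{K_0,\lambda},\qquad \hat s_j^2=\langle\check\beta_\lambda,(\hat C_{K_j}+\lambda)^{-1}\check\beta_\lambda\rangle/m',$$
$$U_j(\lambda)=\langle\check\beta_\lambda,\tilde\beta_{K_j,\lambda}\rangle-\hat s_j-\frac{\log^2n}{n\theta\lambda}.$$
Let $\hat L_n^{(2)}$ be the maximum over $\lambda\in\Lambda$ of the $\lceil J/4\rceil$-th smallest of $U_1(\lambda),\dots,U_J(\lambda)$, with $\max\emptyset=-\infty$. We reject $H_0$ if
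$$\hat L_n:=\max\{\hat L_n^{(1)},\hat L_n^{(2)}\}>\Delta.\tag{2.1}$$
The constants in this construction are chosen for the proofs. We make no claim about finite-sample performance.

**Theorem 2.2 (Uniform validity).** *Under Assumption 1 alone,*
$$\limsup_{n\to\infty}\ \sup_{\beta_0\in L^2}\ \sup_{x_1,\dots,x_n\in L^2}\mathrm P\big(\hat L_n>d_0\mid X_1=x_1,\dots,X_n=x_n\big)\le\alpha.$$
*The same expression with $\hat L_n^{(2)}$ in place of $\hat L_n$ is zero.*

In particular, (2.1) has asymptotic level $\alpha$ uniformly over $H_0$, for regressors with any distribution.

**Theorem 2.3 (Consistency and exactness).** *Under Assumptions 1 and 2, $\hat L_n\to d_0$ in probability for every $\beta_0\in L^2$, and*
$$\lim_{n\to\infty}\mathrm P(\hat L_n>\Delta)=\begin{cases}0&\text{if }d_0<\Delta,\\ \alpha&\text{if }d_0=\Delta,\text{ Assumption 3 holds and }\beta_0\in\operatorname{ran}C^{r^*},\\ 1&\text{if }d_0>\Delta.\end{cases}$$

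**Theorem 2.4 (Rates).** *Let Assumptions 1–3 hold. The following statements are uniform in $\beta_0\in\mathcal B(r,R)$.*

*(i) If $r\ge r^*$, then $|\hat L_n-d_0|=O_p(n^{-1/2})$.*

*(ii) If $0<r<r^*$, then $(d_0-\hat L_n)_+=O_p(\bar\rho_n(r))$, uniformly for $r$ in compact subsets of $(0,r^*)$.*

*(iii) If $r<r^*$ and $\gamma$ are known, replace $\hat\lambda$ by $\max\{\lambda_r,M_n/n\}$. Then Theorem 2.2 remains true and $(d_0-\hat L_n)_+=O_p(\rho_n(r))$.*

Hence the asymptotic power of (2.1) against $d_0\ge\Delta+K\bar\rho_n(r)$ is arbitrarily close to one for large $K$.

## 3 Optimality

In this section the $X_i$ are i.i.d. centred Gaussian, $C$ is injective and satisfies Assumption 3, and the errors are i.i.d. standard normal. For a test $\psi_n$ let
$$\Pi_n(r,t)=\inf\{\mathrm E_\beta\psi_n:\ \beta\in\mathcal B(r,R),\ \|\beta\|^2\ge\Delta+t\}.$$
We assume that $R>\sqrt\Delta\,\mu_1^{-r}$ for the values of $r$ considered.

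**Theorem 3.1 (Lower bounds).** *Let $\psi_n$ be any tests, possibly depending on $C$, with $\limsup_n\mathrm E_\beta\psi_n\le\alpha$ at the single slope $\beta=\sqrt\Delta e_1$.*

*(i) For every $r>0$, $\ \lim_{a\downarrow0}\limsup_n\Pi_n(r,a\rho_n(r))\le\alpha$.*

*(ii) For $0<r_1<r_2<r^*$ there is $a>0$ with $\ \limsup_n\inf_{r\in[r_1,r_2]}\Pi_n(r,a\bar\rho_n(r))\le\alpha$.*

*(iii) Suppose that $\mathrm E_\beta\psi_n\to0$ along $\beta=(\Delta-t_n)^{1/2}e_1$ whenever $t_n\to0$ and $\sqrt n\,t_n\to\infty$. Then, for every $0<r<r^*$,*
$$\inf\{\mathrm E_\beta\psi_n:\beta\in\mathcal B(r,R),\ \|\beta\|^2=\Delta\}\to0.$$

Parts (i) and (ii) match Theorem 2.4 up to constants. Part (iii) concerns the threshold $r^*$ in Theorem 2.3. A test with root-$n$ resolution at smooth slopes, such as (2.1), cannot be uniformly exact on the boundary of any rougher class.

**Remark 3.1.** Measuring smoothness through $C$ is forced by uniform validity. The slope $\beta'=C(C+\lambda)^{-1}\beta_0$ has $\|\beta'\|^2\le d_0-\lambda v_\lambda$, and the Kullback–Leibler divergence between the two samples is at most $n\lambda^2v_\lambda/2$. If this tends to zero, every lower bound that is valid for all slopes falls short of $d_0$ by $\lambda v_\lambda$ with probability at least $1-\alpha-o(1)$. This is so however many derivatives $\beta_0$ has.

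There is also no analogue of Theorem 2.2 for upper bounds, because $\beta_0+te_k$ becomes indistinguishable from $\beta_0$ as $k\to\infty$.

## A Theoretical details of main results

### A.1 Decomposition of the block statistics

Write $\beta=\beta_0$ and $\Gamma_\ell=\mathrm E(\varepsilon_0\varepsilon_\ell)$. Since $|\Gamma_\ell|\le c\delta_\ell$, the spectral density is continuous. The covariance matrix $\Sigma$ of any block of errors therefore satisfies $c^{-1}\mathrm{id}\preceq\Sigma\preceq c\,\mathrm{id}$.

Let $g(t)=2/(t+\lambda)-1/(t+2\lambda)$, so that $1\le(t+\lambda)g(t)\le3/2$ for $t\ge0$. For a block with label $j$, length $m$ and error vector $\varepsilon_{(j)}$, define $T_jy=g(\hat C_j)\,m^{-1}\sum_iy_iX_i$. Then $\tilde\beta_j=P_j\beta+T_j\varepsilon_{(j)}$. Put
$$\hat v_j=\langle\beta,(\hat C_j+\lambda)^{-1}\beta\rangle,\qquad \hat b_j=\langle\beta,R_j\beta\rangle,\qquad \hat{\mathcal N}_j=\operatorname{tr}\{\hat C_j(\hat C_j+\lambda)^{-1}\}.$$
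The quantity $\hat b_j$ increases with $\lambda$, and
$$\|R_j\beta\|^2\le\hat b_j,\qquad \|\lambda(\hat C_j+\lambda)^{-1}\beta\|^2\le\hat b_j\le2\|\lambda(\hat C_j+\lambda)^{-1}\beta\|^2\le2\lambda\hat v_j.\tag{A.1}$$
From the definition of $T_j$ and $T_jT_j^*=g(\hat C_j)^2\hat C_j/m$ we get
$$\begin{aligned}&|T_j^*u|_2^2\le\frac{9\langle u,(\hat C_j+\lambda)^{-1}u\rangle}{4m},&&|T_j^*u|_\infty\le\frac{3M_n^{1/2}\|(\hat C_j+\lambda)^{-1}u\|}{2m},\\ &\|T_j\|^2\le\frac c{m\lambda},&&\|T_j\|_{\rm HS}^2\le\frac{c\hat{\mathcal N}_j}{m\lambda}.\end{aligned}\tag{A.2}$$

For $(j,j')=(2q-1,2q)$ we have $Z_q-d_0=\zeta_q-B_q$, where
$$\zeta_q=a^{\mathsf T}\varepsilon_{(j)}+a'^{\mathsf T}\varepsilon_{(j')}+\varepsilon_{(j)}^{\mathsf T}A\varepsilon_{(j')},\qquad a=T_j^*P_{j'}\beta,\quad a'=T_{j'}^*P_j\beta,\quad A=T_j^*T_{j'},$$
and $B_q=\hat b_j+\hat b_{j'}-\langle R_j\beta,R_{j'}\beta\rangle$. By (A.1),
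$$\tfrac12(\hat b_j+\hat b_{j'})\le B_q\le\tfrac32(\hat b_j+\hat b_{j'}).\tag{A.3}$$
Let $\bar s_q^2=|a|_2^2+|a'|_2^2+\|A\|_{\rm HS}^2$ and
$$s_q^2=a^{\mathsf T}\Sigma a+a'^{\mathsf T}\Sigma a'+\operatorname{tr}(\Sigma A\Sigma A^{\mathsf T}),$$
so that $s_q\asymp\bar s_q$. Inserting $P_j\beta=\beta-R_j\beta$ into (A.2) gives
$$\bar s_q^2\le c\Big\{\frac{\hat v_j+\hat v_{j'}}n+\frac{B_q}{n\lambda}+\frac{\hat{\mathcal N}_j}{(n\lambda)^2}\Big\}.\tag{A.4}$$

**Lemma A.1.** *Under Assumption 1, consider any deterministic sequence of designs, slopes and $\lambda\ge M_n/n$. Let $\varsigma_q$ satisfy $\bar s_q+B_q=O(\varsigma_q)$ and $n\lambda\varsigma_q\to\infty$. Along any subsequence on which $s_q/\varsigma_q\to\tau_q$ for all $q$, the $\zeta_q/\varsigma_q$ converge jointly to independent $N(0,\tau_q^2)$ variables. In particular $\zeta_q=O_p(\varsigma_q)$.*

*Proof.* By (A.1)–(A.3),
$$|a|_\infty+|a'|_\infty\le c\{B_q/(n\lambda)\}^{1/2}=o(\varsigma_q),\qquad \|A\|\le c/(n\lambda)=o(\varsigma_q).$$
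Replacing the blocks of errors by the independent blocks of Lemma B.1(i) changes $\zeta_q$ by at most
$$|a+A\varepsilon_{(j')}|_\infty\,|\varepsilon_{(j)}-\varepsilon^*_{(j)}|_1+|a'+A^{\mathsf T}\varepsilon^*_{(j)}|_\infty\,|\varepsilon_{(j')}-\varepsilon^*_{(j')}|_1.$$
This is $o_p(\varsigma_q)$ by Lemma B.1(i) and (iii). Now apply Lemma B.1(iv). ∎

We also record some bounds on the population quantities. For $\beta\in\mathcal B(r,R)$, $r<1$ and $\lambda\le1$, expansion in the basis $(e_k)$ gives
$$b_\lambda\le c\lambda^{2r},\qquad v_\lambda\le c(1+\lambda^{2r-1}).\tag{A.5}$$
For fixed $\beta$, dominated convergence gives $b_\lambda=o(\lambda^{2r})$, and also $\lambda v_\lambda=o(\lambda^{2r})$ if $r<1/2$. Under Assumption 3, $\mathcal N(\lambda)\asymp\lambda^{-1/\gamma}$. Finally, $\mathcal N(\lambda)\le\operatorname{tr}C/\lambda$ implies
$$\mathcal N(\lambda)/(m\sqrt\lambda)\le c\,\mathcal N(\lambda)^{1/2}/(m\lambda).\tag{A.6}$$

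### A.2 Proof of Theorem 2.1

By (A.6), Lemma B.3 applies to every block. We have $1/(n\lambda)=o(\varrho_n)$, and in both cases (a) and (b) we have $b_\lambda=o(\bar\sigma_n)$ and $\hat b_j=o_p(\bar\sigma_n)$. Moreover $\varrho_n\to0$ forces $n\lambda\gg n^{1/(2\gamma+1)}$, so $M_n\le n\lambda$ with probability tending to one. By Lemma A.1, applied given the design, it suffices to find a deterministic $\sigma_n\asymp\bar\sigma_n$ with $s_q/\sigma_n\to1$ in probability.

Let $\hat\Omega_j=m^{-1}\sum_{i,i'\in I_j}\Gamma_{i-i'}X_i\otimes X_{i'}$ and $\Omega=\mathrm E\hat\Omega_j$. Then $\hat\Omega_j\preceq c\hat C_j$ and $c^{-1}C\preceq\Omega\preceq cC$. Put
$$G_j=g(\hat C_j)\hat\Omega_jg(\hat C_j)/m,\qquad G=g(C)\Omega g(C)/m,\qquad \sigma_n^2=2\langle\beta,G\beta\rangle+\|G\|_{\rm HS}^2.$$
Assumption 3 gives $\|G\|_{\rm HS}\asymp\varrho_n$. Also $c^{-1}(v_\lambda-b_\lambda/\lambda)/n\le\langle\beta,G\beta\rangle\le cv_\lambda/n$, and $b_\lambda/(n\lambda)=o(\bar\sigma_n^2)$. Hence $\sigma_n\asymp\bar\sigma_n$. Since $G_j=T_j\Sigma T_j^*$,
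$$s_q^2=\langle P_{j'}\beta,G_jP_{j'}\beta\rangle+\langle P_j\beta,G_{j'}P_j\beta\rangle+\operatorname{tr}(G_jG_{j'}).$$

*The trace term.* Let $D=(C+\lambda)^{-1/2}$. Apply Lemma B.2 with $A=B=D$ and $\tau=\lceil\lambda^{-1/2}\rceil$, and sum over lags with the weights $|\Gamma_\ell|$. This gives
$$\|D(\hat C_j-C)D\|_{\rm HS}+\|D(\hat\Omega_j-\Omega)D\|_{\rm HS}=o_p(\mathcal N(\lambda)^{1/2}).$$
Let $\hat F=g(\hat C_j)(C+\lambda)^{1/2}$ and $F=g(C)(C+\lambda)^{1/2}$. On the event of Lemma B.3(i), both have norm at most $c\lambda^{-1/2}$. The resolvent identity at $\lambda$ and $2\lambda$ yields
$$\|\hat F-F\|_{\rm HS}\le c\lambda^{-1/2}\|D(\hat C_j-C)D\|_{\rm HS}.$$
Now
$$m(G_j-G)=\hat FD(\hat\Omega_j-\Omega)D\hat F^*+(\hat F-F)D\Omega D\hat F^*+FD\Omega D(\hat F-F)^*,$$
and $\|D\Omega D\|\le c$. Thus $\|G_j-G\|_{\rm HS}=o_p(\varrho_n)$, and $\operatorname{tr}(G_jG_{j'})=\|G\|_{\rm HS}^2+o_p(\varrho_n^2)$.

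*The other two terms.* Since $\|G_j\|\le c/(n\lambda)$ and $\|R_{j'}\beta\|^2=o_p(\bar\sigma_n)$, we may replace $P_{j'}\beta$ by $\beta$. In case (a), both $\langle\beta,G_j\beta\rangle$ and $\langle\beta,G\beta\rangle$ are $O_p(v_\lambda/n)=o_p(\varrho_n^2)$.

In case (b), put $h=g(C)\beta$ and $u=g(\hat C_j)\beta-h$. The resolvent identity and Lemma B.3(ii), at $\lambda$ and $2\lambda$, give
$$\langle u,\hat\Omega_ju\rangle/m=O_p\big[\{b_\lambda+1/(n\lambda)\}/(n\lambda)\big]=o_p(\bar\sigma_n^2).$$
We have $\lambda\|h\|^2+\langle h,Ch\rangle\le cv_\lambda$. Lemma B.2 with $A=B=\langle\cdot,h\rangle$ and the same $\tau$ therefore gives $\langle h,(\hat\Omega_j-\Omega)h\rangle=o_p(v_\lambda)$. So $\langle\beta,G_j\beta\rangle=\langle\beta,G\beta\rangle+o_p(\bar\sigma_n^2)$.

This proves the normal limit. The limit $\mathbb W$ follows by continuous mapping.

For the last two statements, note that $\lambda v_\lambda\to0$ for every fixed $\beta$, because $C$ is injective. The choice $\lambda=K_nn^{-2\gamma/(2\gamma+1)}$ gives $\varrho_n\asymp K_n^{-1-1/(2\gamma)}$, so (a) holds if $K_n\to\infty$ slowly enough. For $\lambda=\lambda_r$ we have $\varrho_n\asymp\lambda^{2r}=\rho_n(r)$. By (A.5) and the sentence after it, (a) holds if $r<1/2$, (b) holds if $1/2\le r\le r^*$, and $\bar\sigma_n\asymp\varrho_n$. ∎

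### A.3 Proof of Theorem 2.2

Fix arbitrary sequences of slopes and designs. Then $\hat\lambda$ and $\Lambda$ are deterministic.

**Step 1: the first bound.** The map $H$ is non-decreasing in each coordinate and commutes with adding a constant. We use Hartigan's argument. The inequality $H(z)>0$ holds if and only if at most $k$ of the $2^Q$ sign changes of $z$ have a coordinate sum at least that of $z$. Among the $2^Q$ sign changes of a vector, at most $k$ have this property, and exactly $k$ if their sums are distinct. Hence, for independent standard normal $\xi_q$,
$$\mathrm P\{H(s_1\xi_1,\dots,s_Q\xi_Q)>0\}\le\alpha,\quad\text{with equality if all }s_q>0.\tag{A.7}$$

Let $\pi_n=\log n/(n\hat\lambda)$ and $\varsigma_q=\bar s_q+B_q+\pi_n$. By Lemma A.1 and Skorokhod's representation, every subsequence has a further subsequence along which we may assume $\zeta_q=s_q\xi_q+o_p(\varsigma_q)$. As $\bar s_q\le cs_q$ and $B_q\ge0$, with probability tending to one
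$$Z_q-\pi_n-d_0=\zeta_q-B_q-\pi_n\le s_q\{\xi_q+o_p(1)\}.$$
For each set $S$ of coordinates, $\sum_Ss_q\xi_q$ is normal with standard deviation at least $Q^{-1/2}\sum_Ss_q$. The terms $o_p(1)$ therefore change the sign of this sum with vanishing probability. By monotonicity of $H$ and (A.7), $\limsup\mathrm P(\hat L_n^{(1)}>d_0)\le\alpha$. The only property of $\hat\lambda$ used here is that it is a function of the design with $\hat\lambda\ge M_n/n$.

**Step 2: the second bound.** Now let $j$ label the blocks $K_j$. Write $\check\beta_\lambda=\check P\beta+\check T\varepsilon_{(0)}$. The operator $\check T$ satisfies (A.2), and $\check R=\mathrm{id}-\check P$ satisfies $\theta\lambda(\hat C_0+\lambda)^{-1}\preceq\check R\preceq\mathrm{id}$. With $u_j=P_j\beta$ and $w_j=T_j^*\check\beta_\lambda$,
$$\langle\check\beta_\lambda,\tilde\beta_j\rangle=\langle\check P\beta,u_j\rangle+\langle\check T\varepsilon_{(0)},u_j\rangle+w_j^{\mathsf T}\varepsilon_{(j)}.\tag{A.8}$$

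Put $y_j=\langle u_j,(\hat C_0+\lambda)^{-1}u_j\rangle$. Since $\check P^2\preceq\check P$ and $\|u_j\|\le\|\beta\|$,
$$\langle\check P\beta,u_j\rangle\le\tfrac12\|\beta\|^2+\tfrac12\|\check Pu_j\|^2\le d_0-\tfrac12\theta\lambda y_j.$$
The second term of (A.8) has variance at most $cy_j/n$. There are $O(J\log n)$ pairs $(j,\lambda)$. By Chebyshev's inequality, with probability tending to one this term is at most $(y_j/n)^{1/2}\log n$ for all pairs. The first two terms together are then at most
$$d_0+\sup_{y\ge0}\big\{(y/n)^{1/2}\log n-\theta\lambda y/2\big\}=d_0+\frac{\log^2n}{2n\theta\lambda}.$$

For the third term, (A.2) and the definition of $\Lambda$ give
$$|w_j|_2\le\tfrac32\hat s_j,\qquad |w_j|_\infty\le\tfrac32\{M_n/(m'\lambda)\}^{1/2}\hat s_j\le c\hat s_j\sqrt J/\log n.$$
Couple the blocks $K_1,\dots,K_J$ by Lemma B.1(i). Since $J^{3/2}/\log n\to0$, with probability tending to one
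$$|w_j^{\mathsf T}(\varepsilon_{(j)}-\varepsilon^*_{(j)})|\le\hat s_j/2\quad\text{for all }j\text{ and }\lambda.\tag{A.9}$$
On these events, $U_j(\lambda)>d_0$ implies $w_j^{\mathsf T}\varepsilon^*_{(j)}>\hat s_j/2$.

Given $\varepsilon_{(0)}$, the latter events are independent over $j$. By Lemma B.1(ii), each has conditional probability at most $1/2+o(1)\le0.6$, uniformly. For $\hat L_n^{(2)}>d_0$, at least $3J/4$ of them must occur at some $\lambda$. By Hoeffding's inequality this has probability at most $|\Lambda|e^{-0.045J}=O(\log^{-0.35}n)$. ∎

### A.4 Proof of Theorems 2.3 and 2.4

We have $\mathrm P(\hat L_n^{(2)}>d_0)\to0$ uniformly. Also $H(z)$ lies between the extreme coordinates of $z$, so Lemma A.1 gives
$$|\hat L_n^{(1)}-d_0|=O_p\big\{\max_q(\bar s_q+B_q)+\pi_n\big\},\qquad \pi_n\le n^{-1/2}/\log n.\tag{A.10}$$
At $\lambda=\hat\lambda$, the last term in the braces of (A.4) is at most $1/n$.

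**Step 1: consistency.** Since $\hat{\mathcal N}_j\le\operatorname{tr}\hat C_j/\lambda$ and $M_n=o_p(\sqrt n)$, we have $\hat\lambda\to0$ in probability. Lemma B.2 gives $\|\hat C_j-C\|\to0$ in probability. By (A.1) and monotonicity, $\hat b_j(\hat\lambda)\le2b_\lambda+o_p(1)$ for each fixed $\lambda>0$. As $b_\lambda\to0$ for $\lambda\downarrow0$, it follows that $B_q=o_p(1)$. Moreover $\hat v_j\le d_0/\hat\lambda\le d_0\sqrt n$, so $\bar s_q=o_p(1)$. Thus $\hat L_n\to d_0$, which gives the limits $0$ and $1$. This step does not use the positivity of the spectral density.

**Step 2: the range $r\ge r^*$.** It suffices to treat $r=r^*$. Let $\lambda_*=n^{-\gamma/(2\gamma+1)}$, so that $\lambda_*^{2r^*}=n^{-1/2}$ and $\mathcal N(\lambda_*)\asymp n\lambda_*^2$. Since $\mathrm E\hat{\mathcal N}_j\le\mathcal N$, Markov's inequality gives $\hat\lambda=O_p(\lambda_*)$.

On $\{\hat\lambda\le K\lambda_*\}$, monotonicity and Lemma B.3(ii) give
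$$\hat b_j(\hat\lambda)\le\hat b_j(K\lambda_*)=O_p\{b_{K\lambda_*}+1/(n\lambda_*)\}.$$
So $B_q=O_p(n^{-1/2})$ uniformly, and $B_q=o_p(n^{-1/2})$ for fixed $\beta$. Lemma B.3 also applies at $\lambda=n^{-1/2}$, whence $\hat v_j(\hat\lambda)\le\hat v_j(n^{-1/2})=O_p(1)$. By (A.4), $\bar s_q=O_p(n^{-1/2})$. Now (A.10) proves Theorem 2.4(i).

Let $\beta$ be fixed with $d_0=\Delta$. With $u=P_{j'}\beta$, which tends to $\beta$ in probability,
$$m\bar s_q^2\ge m|a|_2^2\ge\frac{\langle u,\hat C_ju\rangle}{(\|\hat C_j\|+\hat\lambda)^2}\ \to\ \frac{\langle\beta,C\beta\rangle}{\|C\|^2}>0.$$
Hence $B_q+\pi_n=o_p(s_q)$. In Step 1 of Section A.3 we therefore have the equality $Z_q-\pi_n-d_0=s_q\{\xi_q+o_p(1)\}$. The equality case of (A.7) gives the limit $\alpha$, and Theorem 2.3 is proved.

**Step 3: the range $r<r^*$.** Take a power of two $\lambda\asymp(\sqrt J/n)^{2\gamma/(4\gamma r+2\gamma+1)}$. Then
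$$\{J\mathcal N(\lambda)\}^{1/2}/(n\lambda)\asymp\lambda^{2r}\asymp\bar\rho_n(r).$$
Both $1/(n\lambda)$ and $n^{-1/2}$ are smaller than $\bar\rho_n(r)$ by a power of $n$, uniformly on compact sets of $r$. In particular $\lambda\in\Lambda$ with probability tending to one. By (A.6), Lemma B.3 applies to all blocks $K_j$. With (A.5) it gives
$$\hat b_j+\check b=O_p(\bar\rho_n),\qquad \hat v_j/m'=O_p(\bar\rho_n^2),$$
where $\check b=\langle\beta,\check R\beta\rangle\le\hat b_0+\min(\lambda,n^{-1/2})\hat v_0$.

We now bound the terms of (A.8).

- As in (A.3), the first term is at least $d_0-\frac32(\check b+\hat b_j)$.
- The second has conditional variance at most $cy_j/n\le c(\hat v_0+\hat b_j/\lambda)/n=O_p(\bar\rho_n^2)$.
- The third is $O_p(\hat s_j)$, by (A.9) and Chebyshev's inequality given $\varepsilon_{(0)}$.

By (A.2),
$$\mathrm E(\hat s_j^2\mid X_1,\dots,X_n)\le\frac c{m'}\Big\{\hat v_j+\frac{\check b}\lambda+\frac{\hat{\mathcal N}_0}{n\lambda^2}\Big\}=O_p(\bar\rho_n^2).$$
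Finally, $\log^2n/(n\theta\lambda)=\max\{1/(n\lambda),n^{-1/2}\}\log^2n=o(\bar\rho_n)$.

By stationarity these bounds are uniform in $j$. Given $\eta>0$, there is thus $K$ such that $\mathrm P\{U_j(\lambda)<d_0-K\bar\rho_n\}\le\eta$ for all $j$ and large $n$. By Markov's inequality, at least $J/4$ of these events occur with probability at most $4\eta$. This proves Theorem 2.4(ii).

For (iii), validity was noted in Step 1 of Section A.3. At $\lambda=\lambda_r$, Lemma B.3, (A.4) and (A.5) give $\bar s_q+B_q+\log n/(n\lambda_r)=O_p(\rho_n(r))$. Now argue as in (A.10). ∎

### A.5 Proof of Theorem 3.1

We use the standard second-moment method. Let $\mathcal L_\vartheta$ be the likelihood ratio of the slope $\beta_*+\vartheta$ with respect to $\beta_*$, and write $[\vartheta,\vartheta']=\langle\vartheta,C\vartheta'\rangle$. Integrating first over the errors and then over the regressors gives
$$\mathrm E_{\beta_*}\mathcal L_\vartheta\mathcal L_{\vartheta'}=\{(1-[\vartheta,\vartheta'])^2-[\vartheta,\vartheta][\vartheta',\vartheta']\}^{-n/2}=\{1+o(1)\}e^{n[\vartheta,\vartheta']},\tag{A.11}$$
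provided that $[\vartheta,\vartheta]$ and $[\vartheta',\vartheta']$ are $o(n^{-1/2})$. For an average $\mathcal L$ of such ratios,
$$\mathrm E_{\beta_*}(\mathcal L\psi_n)\le\mathrm E_{\beta_*}\psi_n+(\mathrm E_{\beta_*}\mathcal L^2-1)^{1/2}.$$
Let $\beta_*=\sqrt\Delta e_1$. For $r\ge r^*$, part (i) follows by taking $\vartheta=an^{-1/2}e_1$ with small $a$.

For $r<r^*$ and $1\le t\le\log\log n$, take an integer $K\asymp(n/\sqrt t)^{2/(4\gamma r+2\gamma+1)}$. With independent random signs $\iota_k$ and $0<a\le1$, let
$$\vartheta=a\,(t/K)^{1/4}n^{-1/2}\sum_{K<k\le2K}\iota_k\,\mu_k^{-1/2}e_k.$$
Then $\vartheta\perp e_1$ and $\|C^{-r}\vartheta\|^2\le ca^2$, so $\beta_*+\vartheta\in\mathcal B(r,R)$ for small $a$. The norm $\|\vartheta\|^2\asymp a^2(\sqrt t/n)^{\kappa_r}$ does not depend on the signs. Also $n[\vartheta,\vartheta]^2=a^4tK/n\to0$, because $K\le cn^{2/3}$. By (A.11), the average $\mathcal L_K$ over the signs satisfies
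$$\mathrm E_{\beta_*}\mathcal L_K^2=\{1+o(1)\}\cosh^K\big(a^2\sqrt{t/K}\big)\le\{1+o(1)\}e^{a^4t/2}.$$
Taking $t=1$ and $a$ small proves (i).

For (ii), let $t=\log\log n$. There are $L\asymp\log n$ powers of two of the form $K=(n/\sqrt t)^{2/(4\gamma r+2\gamma+1)}$ with $r\in[r_1,r_2]$. Different values of $K$ use disjoint eigenfunctions, so $[\vartheta,\vartheta']=0$ between them. The average $\mathcal L$ of the $L$ ratios $\mathcal L_K$ therefore satisfies
$$\mathrm E_{\beta_*}\mathcal L^2\le\{1+o(1)\}\big(1+\sqrt{\log n}/L\big)\to1.$$

For (iii), take $t=1$ and $\beta_*=(\Delta-\|\vartheta\|^2)^{1/2}e_1$. Every $\beta_*+\vartheta$ has squared norm $\Delta$, and $\sqrt n\|\vartheta\|^2\to\infty$. Hence $\mathrm E_{\beta_*}(\mathcal L_K\psi_n)\le(\mathrm E_{\beta_*}\mathcal L_K^2\cdot\mathrm E_{\beta_*}\psi_n)^{1/2}\to0$. ∎

## B Auxiliary lemmas

**Lemma B.1.** *Let Assumption 1 hold. In (ii)–(iv), $\varepsilon$ and $\varepsilon'$ are independent blocks of errors. The vectors $w,a,a'$ and the matrices $A$ are deterministic sequences with bounded Euclidean and Hilbert–Schmidt norms, and $|w|_\infty+|a|_\infty+|a'|_\infty+\|A\|\to0$.*

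*(i) For $J$ disjoint blocks there are independent vectors $\varepsilon^*_{(j)}$ with the laws of $\varepsilon_{(j)}$, independent of the errors preceding the first block, such that $\mathrm E\sum_j|\varepsilon_{(j)}-\varepsilon^*_{(j)}|_1\le cJ$.*

*(ii) $\mathrm Ee^{\mathrm itw^{\mathsf T}\varepsilon}-e^{-t^2w^{\mathsf T}\Sigma w/2}\to0$ for every $t$.*

*(iii) $|A\varepsilon|_\infty\to0$ in probability.*

*(iv) For $\zeta=a^{\mathsf T}\varepsilon+a'^{\mathsf T}\varepsilon'+\varepsilon^{\mathsf T}A\varepsilon'$, we have $\mathrm Ee^{\mathrm it\zeta}-e^{-t^2\operatorname{var}(\zeta)/2}\to0$ for every $t$.*

*Proof.* (i) For each block, replace all earlier innovations by an independent copy. The $\ell$-th error of the block changes by at most $\delta_\ell$ in $L^1$.

(ii) and (iii). Let $u_i=\varepsilon_i-\varepsilon_{i,L}$. Then $|\operatorname{cov}(u_0,u_\ell)|\le\delta_L^2$ for all $\ell$. For $\ell\ge L$, both $\varepsilon_{\ell,L}$ and $\varepsilon_{\ell,\ell}$ are independent of $u_0$, so $|\operatorname{cov}(u_0,u_\ell)|\le\delta_L\delta_\ell$. The sum of the absolute covariances thus tends to zero as $L\to\infty$. Next truncate and recentre $\varepsilon_{i,L}$; the remainder is $L$-dependent with arbitrarily small variance. So for each $\eta>0$ we can write $\varepsilon=\bar\varepsilon+\bar u$, where $\bar\varepsilon$ is bounded, centred and $L$-dependent, and $\operatorname{cov}(\bar u)\preceq\eta\,\mathrm{id}$.

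For $p\ge3$, the $p$-th cumulant of $w^{\mathsf T}\bar\varepsilon$ is at most $c\sum_i|w_i|^p\to0$ in absolute value, while $\operatorname{var}(w^{\mathsf T}\bar u)\le\eta|w|_2^2$. This gives (ii). The cumulant bound also gives $\mathrm E(w^{\mathsf T}\bar\varepsilon)^4\le c|w|_2^4$. Summing over the rows of $A$ yields $\mathrm E|A\bar\varepsilon|_\infty^4\le c\|A\|^2\|A\|_{\rm HS}^2\to0$. Together with $\mathrm E|A\bar u|_2^2\le\eta\|A\|_{\rm HS}^2$, this gives (iii). The fourth-moment bound shows that (iii) also holds for Gaussian vectors with covariance $\Sigma$.

(iv) Given $\varepsilon$, the variable $\zeta$ is affine in $\varepsilon'$ with weights $a'+A^{\mathsf T}\varepsilon$. These have Euclidean norm $O_p(1)$, and supremum norm $o_p(1)$ by (iii). By (ii) we may replace $\varepsilon'$ by a Gaussian vector with the same covariance. Conditioning on that vector, we replace $\varepsilon$ likewise. A singular value decomposition of $\Sigma^{1/2}A\Sigma^{1/2}$ turns the result into
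$$\sum_l(\alpha_l\xi_l+\alpha_l'\xi_l'+\chi_l\xi_l\xi_l'),$$
with independent standard normal $\xi_l,\xi_l'$ and $\max_l\chi_l\to0$. Given $\xi$, this is normal with mean $\sum\alpha_l\xi_l$ and variance $\sum(\alpha'_l+\chi_l\xi_l)^2=\sum(\alpha_l'^2+\chi_l^2)+o_p(1)$. The claim follows. ∎

In the next two lemmas, $\delta_\ell$ refers to the regressors.

**Lemma B.2.** *Let Assumption 2 hold. Let $A,B$ be bounded operators from $L^2$ into Hilbert spaces, and put $\|A\|_C^2=\mathrm E\|AX_0\|^2$. For any lag $\ell$, any integer $\tau\ge1$ and any sum over at most $m$ indices,*
$$\mathrm E\Big\|\frac1m\sum_i\{AX_i\otimes BX_{i+\ell}-\mathrm E(AX_i\otimes BX_{i+\ell})\}\Big\|_{\rm HS}\le c\delta_\tau(\|A\|\|B\|_C+\|A\|_C\|B\|)+c\|A\|_C\|B\|_C\sqrt{\tau/m}.$$

*Proof.* By the Cauchy–Schwarz inequality, replacing each $X_i$ by $X_{i,\tau}$ costs at most the first term. Afterwards each summand is independent of all but at most $6\tau$ others. Minkowski's inequality over coordinates gives $\mathrm E\|AX_0\|^4\le c_0\|A\|_C^4$. So each summand has second moment at most $c_0\|A\|_C^2\|B\|_C^2$, which yields the second term. ∎

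**Lemma B.3.** *Let Assumption 2 hold, and consider a block of length $m$. Suppose that $\lambda\to0$ and $\mathcal N(\lambda)/(m\sqrt\lambda)\to0$.*

*(i) With probability tending to one, $\hat C+\lambda\succeq\frac12(C+\lambda)$, and hence $\hat v\le2v_\lambda$ for all $\beta$.*

*(ii) We have $\mathrm E\hat{\mathcal N}\le\mathcal N(\lambda)$ and, uniformly in $\beta$,*
$$\|(\hat C-C)(C+\lambda)^{-1}\beta\|^2=O_p\Big(b_\lambda+\frac{v_\lambda}{m\lambda}\Big),\qquad \hat b=O_p\Big(b_\lambda+v_\lambda\min\Big\{\lambda,\frac1{m\lambda}\Big\}\Big).$$

*Proof.* (i) We adapt the small-ball method of Koltchinskii and Mendelson (2015). Let $\mathcal U=\{h:\langle h,(C+\lambda)h\rangle\le1\}$, $\tau=\lceil\lambda^{-1/2}\rceil$ and $\phi(t)=\min(t^2,K^2)$. The function $\phi$ is $2K$-Lipschitz. For $h\in\mathcal U$ we have $\|h\|\le\lambda^{-1/2}$ and $\mathrm E\phi(\langle X_0,h\rangle)\ge\langle h,Ch\rangle-c_0/K^2$. Also
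$$\langle h,\hat Ch\rangle\ge\frac1m\sum_i\phi(\langle X_{i,\tau},h\rangle)-\frac{2K}{m\sqrt\lambda}\sum_i\|X_i-X_{i,\tau}\|.$$
Within a residue class modulo $\tau$ the $X_{i,\tau}$ are i.i.d. The contraction principle (Ledoux and Talagrand, 1991, Theorem 4.12) states that applying an $L$-Lipschitz function vanishing at zero to the summands increases the expected absolute supremum of a Rademacher sum by a factor of at most $2L$. Together with symmetrization, it bounds the expected supremum over $\mathcal U$ of the centred sum over a class of size $p$ by $8K\{p\mathcal N(\lambda)\}^{1/2}$. Summing over the classes,
$$\mathrm E\sup_{h\in\mathcal U}\langle h,(C-\hat C)h\rangle\le\frac{c_0}{K^2}+\frac{2K\delta_\tau}{\sqrt\lambda}+8K\Big\{\frac{\tau\mathcal N(\lambda)}m\Big\}^{1/2}.$$
The supremum is non-negative, the last two terms tend to zero, and $K$ is arbitrary. This proves (i).

(ii) The function $f(t)=t/(t+\lambda)$ is concave. Applying Jensen's inequality twice gives
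$$\mathrm E\operatorname{tr}f(\hat C)\le\sum_k\mathrm Ef(\langle e_k,\hat Ce_k\rangle)\le\mathcal N(\lambda).$$
Let $h=(C+\lambda)^{-1}\beta$, so that $\|h\|^2=b_\lambda/\lambda^2$ and $\langle h,Ch\rangle\le v_\lambda$. Lemma B.2 with $A=\mathrm{id}$, $B=\langle\cdot,h\rangle$ and $\tau=\lceil1/\lambda\rceil$ gives the bound for $(\hat C-C)h$. The identity
$$\lambda(\hat C+\lambda)^{-1}\beta=\lambda h+\lambda(\hat C+\lambda)^{-1}(C-\hat C)h$$
and (A.1) then give $\hat b=O_p\{b_\lambda+v_\lambda/(m\lambda)\}$. Finally, $\hat b\le2\lambda\hat v\le4\lambda v_\lambda$ on the event in (i). ∎
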